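\documentclass[11pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{Ext}
\newcommand{\cross}{E_{\mathrm{cross}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}
\newtheorem{question}[definition]{Question}

\title{Temporal Cliques Admit Fault-Tolerant Spanners of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
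A \emph{temporal clique} is a complete graph with a time label on each edge. A \emph{spanner} is a set of its edges that contains a path with non-decreasing labels from every vertex to every other.
Baligács recently showed that a spanner with $\bigO(n)$ edges always exists, but the number of edges needed to withstand failures was not known.
We prove that $\bigO(fn)$ edges suffice to withstand any $f$ vertex faults, which is optimal.
The same edges tolerate every set of vertex and edge faults, however large, in which each surviving vertex loses at most $f$ edges.
Any two surviving vertices stay joined by a temporal path of length at most~$5$, unless the edge between them belongs to the spanner and has itself failed.
This exception is necessary: without it, a single edge fault can force $\Omega(n^2)$ edges.
\end{abstract}

\section{Introduction}

Let $G=(V,E,\lambda)$ be a \emph{temporal graph}, that is, a graph with a time label $\lambda(e)\in\mathbb{R}$ on each edge~$e$.
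A path or walk is \emph{temporal} if the labels along it never decrease, and $G$ is \emph{temporally connected} if each vertex has a temporal path to each other vertex.
A set of edges that is temporally connected by itself is a \emph{spanner}.
When the underlying graph is complete, we call $G$ a \emph{temporal clique}, and we say that a spanner has \emph{stretch} $\alpha$ if all these paths can be chosen with at most $\alpha$ edges.

If the labels are the times at which agents meet, then a spanner is a set of meetings that suffices to pass everyone's information to everyone else.
In general, few meetings can be spared: Kempe, Kleinberg, and Kumar~\cite{KKK02} found temporally connected graphs on $n$ vertices whose spanners all have $\Omega(n\log n)$ edges, and Axiotis and Fotakis~\cite{AF16} raised this to $\Omega(n^2)$.
Cliques behave much better.
Casteigts, Peters, and Schoeters~\cite{CPS21} proved that they have spanners of size $\bigO(n\log n)$.
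After further work~\cite{ABF24,CCC25}, Baligács~\cite{Bal26} obtained the asymptotically optimal bound of $7n$.

These spanners are not designed to survive failures.
They route many pairs through a few centers, and a single absent agent may cut off a large part of the network.
For static graphs, the price of guarding against this is classical: $\bigO(fn)$ edges preserve connectivity under any $f$ faults~\cite{NI92}.
The static proof rests on spanning forests and Menger's theorem, and both spanning trees and the vertex version of Menger's theorem fail in temporal graphs~\cite{KKK02}.
On the other hand, a temporal clique is still a temporal clique after some vertices are deleted, so one may hope for the same bound.

\begin{question}
\label{q:main}
How many edges does a spanner of a temporal clique need in order to tolerate $f$ faults? Are $\bigO(fn)$ edges enough?
\end{question}

Fault tolerance of temporal spanners was studied by Bilò, D'Angelo, Gualà, Leucci, and Rossi~\cite{BDG24} for \emph{blackouts}, in which all edges with a given label fail.
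In that model, all-pairs connectivity requires $\Omega(n^2)$ edges even in cliques, since one blackout can turn a clique into the graph of~\cite{AF16}.
We have not seen Question~\ref{q:main} stated in print for vertex or edge faults.
For $f$ vertex faults, the best bound we can extract from the literature is $\bigO(f^2n\log n)$, with no control of the stretch.
It follows from the sampling method of Dinitz and Krauthgamer~\cite{DK11}, by applying~\cite{Bal26} to $\bigO(f^3\log n)$ random subcliques of expected size $n/(f+1)$.
When a whole matching may fail, we know of no earlier subquadratic bound.

\paragraph{Our results.}
We settle Question~\ref{q:main} for both kinds of faults.
The upper bound holds in the bounded-degree fault model of Bodwin, Haeupler, and Parter~\cite{BHP24}, in the mixed form due to Parter and Tzalik~\cite{PT24}.
A \emph{fault set} is a set $F\subseteq V\cup E$.
An edge is \emph{dead} if it or one of its endpoints lies in $F$, and \emph{alive} otherwise.
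We say that $F$ has \emph{degree at most $f$} if every vertex outside $F$ is incident to at most $f$ dead edges.
Examples are any $f$ vertices, any $f$ edges, and any union of $f$ matchings.
For $H\subseteq E$, we write $H-F$ for the graph on $V\setminus F$ formed by the alive edges of $H$.

\begin{theorem}
\label{thm:main}
For every integer $f\geq 1$, every temporal clique on $n$ vertices has a set $H$ of $\bigO(fn)$ edges with the following property.
If $F$ is a fault set of degree at most $f$, and $u,v\notin F$ are distinct vertices with $\{u,v\}\notin H\cap F$, then $H-F$ contains a temporal $u$-$v$-path of length at most~$5$.
\end{theorem}

The hidden constant is absolute, and $H$ can be found in polynomial time.
If only vertices fail, then no pair is excluded, and $H-F$ is temporally connected.
This already requires $(f+1)n/2$ edges for all $f\leq n-2$, so the size is optimal up to a constant factor.
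Theorem~\ref{thm:main} also yields a set of $\bigO(kn)$ edges in which all non-adjacent pairs are joined by $k$ internally disjoint temporal paths, as well as spanners that tolerate blackouts and delays (Section~\ref{sec:consequences}).

If edges fail, then Theorem~\ref{thm:main} makes no promise about the two endpoints of a failed edge of $H$.
Our second result shows that such a promise would cost a quadratic number of edges, even for one fault.

\begin{theorem}
\label{thm:lower}
For every $n\geq 10$, there is a temporal clique $G$ on $n$ vertices with pairwise distinct labels such that the following holds.
Let $H$ be a set of edges such that, for every edge $e$, the graph $H-\{e\}$ is temporally connected whenever $G-\{e\}$ is.
Then $|H|\geq (2/25-o(1))n^2$.
\end{theorem}

\paragraph{Additional related work.}
Without faults, temporal cliques may need $\Omega(n^2)$ edges for stretch~$2$~\cite{BDG22}, while $n^{1+o(1)}$ edges suffice for stretch~$3$~\cite{BBB26}.
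As a side effect, the case $F=\emptyset$ of Theorem~\ref{thm:main} gives linear size together with constant stretch, a combination asked for in~\cite{Bal26}.
In general static graphs, preserving connectivity under edge faults of degree $f$ takes $\Theta(fn\log(n/f))$ edges~\cite{PT24}.

We also use a fact from voting theory: every election has a committee of constant size such that no single candidate is preferred to the whole committee by more than a small fraction of the voters.
This is due to Jiang, Munagala, and Wang~\cite{JMW20}, who built on~\cite{CJMW19}. Better constants and variants appear in~\cite{CLR24,NSL25}.

\paragraph{Outline and overview of techniques.}
The central idea comes from Baligács~\cite{Bal26}.
She cuts a star into an early and a late part and proves a dichotomy.
Either all vertices of the late part can \emph{cross the cut} along short paths, or one that cannot do so provides the center of a second star, and the two \emph{extended stars} together serve the early part completely.
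In both cases, half of one side of a bi-clique is finished.
She then restores the balance between the two sides by \emph{dismounting} vertices, and recurses.

We prove a version of this dichotomy that holds under faults, with $\Theta(f)$ centers in place of one.
Two difficulties arise.
First, dismounting relies on the earliest and latest edge at each vertex, and these depend on the fault set.
We avoid dismounting altogether by choosing the centers as a committee, which lets us always make progress on the larger side.
Second, giving each of $\Theta(f)$ stars its own $\Theta(f)$ backup routes per vertex would cost $\Theta(f^2n)$ edges, so the stars have to share their routes.
We arrange this by a greedy selection for the crossing paths, and by a second use of committees for the extended stars.

Section~\ref{sec:prelim} passes to bi-cliques and provides the committees.
Section~\ref{sec:cuts} treats the case in which almost all sources cross almost all cuts.
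Section~\ref{sec:stars} treats the other case and proves Theorem~\ref{thm:main}.
Section~\ref{sec:consequences} derives its consequences, Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} discusses the running time and open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}

We give each edge one label.
Theorem~\ref{thm:main} extends to several labels per edge, since the others may be ignored.
We fix a linear order of the edges that is compatible with the labels, and write $x<_v y$ if $\{v,x\}$ precedes $\{v,y\}$ in it.
A walk $(v_1,\dots,v_k)$ with $v_{i-1}<_{v_i}v_{i+1}$ for all $1<i<k$ is then temporal.
Every temporal walk contains a temporal path with the same ends, so it suffices to exhibit walks.

The integer $f\geq 1$ is fixed throughout, and we set
\[
\delta:=2^{-17},\qquad \eps:=\delta/2,\qquad c:=(4/\eps)^2=2^{40},\qquad m:=2^{60}f,\qquad q:=2f+1.
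\]
Thus $\delta$, $\eps$, and $c$ are absolute constants, while $m$ and $q$ are $\Theta(f)$.
The number $m$ is a multiple of $16$ and satisfies
\begin{equation}
\label{eq:m}
m\geq 256f \qquad\text{and}\qquad \eps m/2>(c+2)f.
\end{equation}

\subsection{Temporal cliques and bi-cliques}

A \emph{temporal bi-clique} $(S,T,\lambda)$ is a temporal graph whose underlying graph is complete bipartite, with a side $S$ of \emph{sources} and a side $T$ of \emph{targets}.

\begin{definition}
\label{def:protect}
A set $E'$ of edges \emph{protects} the pair $(s,t)\in S\times T$ if $\{s,t\}\in E'$, or if, for every fault set $F$ of degree at most $f$ with $s,t\notin F$, there is a temporal $s$-$t$-walk of length at most $5$ in $E'-F$.
It protects $(S',T')$ if it protects every pair in $S'\times T'$.
\end{definition}

We use two simple properties of this notion.
First, a pair that is protected in an induced sub-bi-clique is protected in the whole bi-clique, because restricting a fault set does not increase its degree.
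Second, \emph{time reversal} preserves protection.
Here time reversal means that we negate all labels, reverse the order of the edges, and exchange the roles of $S$ and $T$.

\begin{theorem}
\label{thm:biclique}
Every temporal bi-clique $(S,T,\lambda)$ has a set of $\bigO(f(|S|+|T|))$ edges that protects~$(S,T)$.
\end{theorem}

The reduction from cliques to bi-cliques in~\cite{ABF24} is compatible with faults, as we check next.

\begin{lemma}
\label{lem:reduction}
Theorem~\ref{thm:biclique} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Given a temporal clique on $V$, create a source $v_S$ and a target $v_T$ for each $v\in V$.
Give $\{u_S,v_T\}$ the label $\lambda(\{u,v\})$ if $u\neq v$, and the label $0$ otherwise.
Let $E'$ be the set given by Theorem~\ref{thm:biclique}, and let $H:=\{\{u,v\}: u\neq v,\ \{u_S,v_T\}\in E'\}$.
Then $|H|=\bigO(fn)$.

Let $F$, $u$, and $v$ be as in Theorem~\ref{thm:main}.
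If $\{u,v\}\in H$, then this edge is alive and we are done.
Otherwise $\{u_S,v_T\}\notin E'$.
Let $F'$ consist of both copies of each vertex and each edge in $F$.
For a vertex $w\notin F$, the edge $\{w_S,w_T\}$ is alive, and the dead edges at either copy of $w$ correspond to the dead edges at $w$.
So $F'$ has degree at most $f$, and $E'-F'$ contains a temporal $u_S$-$v_T$-walk of length at most $5$.
Identify the two copies of each vertex and omit the steps along edges $\{w_S,w_T\}$.
The result is a temporal $u$-$v$-walk of length at most $5$ in $H-F$.
\end{proof}

\subsection{Committees}

An \emph{election} consists of a set $N$ of voters and a set $C$ of candidates, both finite and non-empty, together with a linear preference order on $C$ for each voter.
The next lemma is a weak form of the theorem in~\cite{JMW20}.
For completeness, we include a short proof that follows the ideas of~\cite{CJMW19,JMW20}.

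\begin{lemma}
\label{lem:committee}
For every election and every integer $r\geq 1$, there is a non-empty set $K\subseteq C$ with $|K|\leq r^2$ such that each candidate is preferred to all members of $K$ by at most $2|N|/(r+1)$ voters.
\end{lemma}

\begin{proof}
Write $x\succ_v A$ if the voter $v$ strictly prefers $x$ to every member of $A$.
If $X_0,\dots,X_r$ are independent, identically distributed, non-empty subsets of $C$, then by symmetry each voter $v$ satisfies
\begin{equation}
\label{eq:symmetry}
\Pr\bigl[x\succ_v X_1\cup\dots\cup X_r \text{ for some } x\in X_0\bigr]\leq \frac{1}{r+1}.
\end{equation}
From now on, let $v$ be a uniformly random voter.

Consider the zero-sum game in which the maximizer picks a candidate $x$, the minimizer picks a non-empty set $A$ of at most $r$ candidates, and the payoff is $\Pr_v[x\succ_v A]$.
Against any mixed strategy of the maximizer, the minimizer can take $r$ independent samples from that strategy.
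By~\eqref{eq:symmetry}, this holds the expected payoff to $1/(r+1)$.
The minimax theorem therefore gives a distribution $\mathcal{D}$ on such sets $A$ with
$\Pr_{v,A\sim\mathcal{D}}[x\succ_v A]\leq 1/(r+1)$ for every $x\in C$.

Let $K$ be the union of $r$ independent samples from $\mathcal{D}$.
By~\eqref{eq:symmetry}, we can fix an outcome $K$ for which
$\Pr_{v,A\sim\mathcal{D}}[x'\succ_v K\text{ for some }x'\in A]\leq 1/(r+1)$.
If $x\succ_v K$, then for every $A$, we have $x\succ_v A$, or some $x'\in A$ satisfies $x'\succ_v K$.
Adding the two bounds gives $\Pr_v[x\succ_v K]\leq 2/(r+1)$.
\end{proof}

To survive faults, a candidate outside the committee has to be beaten many times over.
We also allow each voter to accept only some of the candidates.

\begin{lemma}
\label{lem:large}
Consider an election in which each voter additionally \emph{approves} a subset of the candidates.
Let $\alpha\in(0,1]$, and let $\ell\geq 1$ be an integer.
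Then there is a set $K\subseteq C$ with $|K|\leq \lceil 4/\alpha\rceil^2\ell$ such that the following holds.
If $x\in C\setminus K$ is approved by at least $\alpha|N|$ voters, then there are at least $\alpha\ell|N|/2$ pairs $(v,x')\in N\times K$ such that $v$ approves $x'$ and prefers $x'$ to $x$.
\end{lemma}

\begin{proof}
In the order of each voter, move the approved candidates to the front, keeping their relative order.
Apply Lemma~\ref{lem:committee} with $r=\lceil 4/\alpha\rceil$ a total of $\ell$ times, each time to the candidates not chosen before, and let $K$ be the union of the resulting sets.
If the candidates run out, then $K=C$ and there is nothing to prove.

Otherwise, let $x$ be as in the statement, and consider one of the $\ell$ sets.
At most $\alpha|N|/2$ voters put $x$ ahead of all its members.
Hence at least $\alpha|N|/2$ voters approve $x$ and put some member $x'$ ahead of~$x$.
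Such a voter approves $x'$ and also prefers $x'$ to $x$ in the original order.
Since the $\ell$ sets are disjoint, the pairs obtained in this way are distinct.
\end{proof}

\section{Crossing many cuts at once}
\label{sec:cuts}

In this section and the next, $(S,T,\lambda)$ is a temporal bi-clique with $a:=|S|\geq|T|\geq m$, unless stated otherwise.
Our aim is to protect $(S',T)$ with $\bigO(fa)$ edges, for a set $S'$ that contains a constant fraction of the sources.

\subsection{Intuition for the proof of Theorem~\ref{thm:biclique}}

We first describe the dichotomy of~\cite{Bal26} without faults, in the form that we will generalize.
Nothing in this subsection is used in the proofs.

Fix a target $h$ and take all its edges.
For each other target $y$, consider the sources $x'$ with $h<_{x'}y$, and join $y$ to the one that is latest at $h$.
This extended star connects every pair $(x,y)$ with $h<_x y$, either directly or by a path $(x,h,x',y)$.
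Symmetrically, an extended star at a source $z$ connects every pair $(x,y)$ with $x<_y z$.
If a pair $(x,y)$ is missed by both, then the path $(z,y,x,h)$ is temporal.

Now cut the star at $h$ after a small initial set $A$ of sources.
If some source $z$ has no such path with $x\in A$, then the two extended stars connect $A$ to all targets, and we can discard $A$.
If every source has such a path, then all sources arrive at $h$ before the cut.
From there, they reach each target $y$ for which some source $x'\notin A$ satisfies $h<_{x'}y$.

For a single center $h$, this may leave many targets unreached.
Suppose, however, that the centers form a committee in the election in which the sources rank the targets by time.
Then every other target comes after some center at a constant fraction of the sources, and so \emph{all} targets are reached.
Thus we either finish at once or discard a constant fraction of the larger side.

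\subsection{Hubs and cut-crossing sources}

Consider the election with voters $S$ and candidates $T$, in which each source approves all targets and prefers earlier ones.
Apply Lemma~\ref{lem:large} with $\alpha=1$ and $\ell=m/16$, and enlarge the resulting set to a set $Y\subseteq T$ of exactly $m$ targets.
We call these targets \emph{hubs}.
They satisfy
\begin{equation}
\label{eq:hubs}
\bigl|\{(x,h)\in S\times Y: h<_x t\}\bigr|\geq am/32 \qquad\text{for every } t\in T\setminus Y.
\end{equation}
For a hub $h$, let $A(h)$ consist of the first $\lceil a/128\rceil$ sources in the order $<_h$.
Since $a\geq 128$, we have
\begin{equation}
\label{eq:cut}
a/128\leq |A(h)|\leq a/64.
\end{equation}
For $y\in T\setminus Y$, a source $x$ is a \emph{relay from $y$ to $h$} if $x\in A(h)$ and $y<_x h$.

We want to cross the cuts of all hubs while spending only $\bigO(f)$ edges per vertex.
For this, we use the following greedy procedure, which we call a \emph{scan}.
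Its input is a list of items, each of which \emph{serves} some set of hubs.
The items are examined in order.
A hub is \emph{saturated} as soon as $q$ of the selected items serve it.
The current item is \emph{selected} if it serves at least $\delta m$ hubs that are not yet saturated.

\begin{observation}
\label{obs:scan}
A scan selects at most $q/\delta$ items.
Every item that is not selected serves fewer than $\delta m$ hubs that were unsaturated when it was examined.
\end{observation}

\begin{proof}
For each hub, count the selected items that serve it, up to a maximum of $q$.
Each selection raises the sum of these counts by at least $\delta m$, and the sum never exceeds $qm$.
The second statement restates the selection rule.
\end{proof}

\begin{definition}
\label{def:crossing}
We run one scan for each target that is not a hub, and then one for each source.
\begin{enumerate}[label=(\roman*), topsep=4pt]
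\item The \emph{scan of $y\in T\setminus Y$} examines the sources from latest to earliest in the order $<_y$.
A source serves $h$ if it is a relay from $y$ to $h$.
Let $R(y)$ be the set of selected sources.
\item The \emph{scan of $z\in S$} examines $T\setminus Y$ in any order.
A target $y$ serves $h$ if $R(y)$ contains at least $q$ relays $x$ from $y$ to $h$ with $z<_y x$.
Let $Q(z)$ be the set of selected targets.
\end{enumerate}
A source $z$ \emph{crosses the cut of $h$} if $h$ is saturated at the end of the scan of $z$.
It is \emph{blocked} if there are at least $m/128$ hubs whose cuts it does not cross.
The set $\cross$ consists of all edges incident to hubs, all edges $\{x,y\}$ with $x\in R(y)$, and all edges $\{z,y\}$ with $y\in Q(z)$.
\end{definition}

By Observation~\ref{obs:scan}, we have $|\cross|\leq ma+2qa/\delta=\bigO(fa)$.

\begin{lemma}
\label{lem:crossing}
Suppose that $z$ crosses the cut of $h$, and let $F$ be a fault set of degree at most $f$ with $z,h\notin F$.
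Then $\cross-F$ contains a temporal path $(z,y,x,h)$ with $x\in A(h)$.
\end{lemma}

\begin{proof}
At least $q>f$ targets in $Q(z)$ serve $h$, so the edge $\{z,y\}$ is alive for one of them.
In particular, $y\notin F$.
The set $R(y)$ contains $q=2f+1$ sources $x\in A(h)$ with $z<_y x$ and $y<_x h$.
The edge $\{y,x\}$ is dead for at most $f$ of them, and so is the edge $\{x,h\}$.
Any remaining source gives the desired path.
\end{proof}

This suffices for the first case of the dichotomy.

\begin{lemma}
\label{lem:few}
If fewer than $m$ sources are blocked, then some set of $\bigO(fa)$ edges protects $(S,T)$.
\end{lemma}

\begin{proof}
For $t\in T\setminus Y$, call a pair $(x,h)\in S\times Y$ an \emph{exit to $t$} if $h<_x t$ and $x\notin A(h)$.
By~\eqref{eq:hubs} and~\eqref{eq:cut}, there are at least $am/32-am/64=am/64$ exits to $t$.
Let $X(t)$ be a set of $m$ sources that occur in the largest numbers of these exits.
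Then at least $(m/a)\cdot am/64=m^2/64$ exits to $t$ lie in $X(t)\times Y$.

Let $E^*$ consist of $\cross$, all edges incident to blocked sources, and all edges $\{x,t\}$ with $x\in X(t)$.
Then $|E^*|\leq|\cross|+2ma=\bigO(fa)$.
Consider a pair $(z,t)$ with $\{z,t\}\notin E^*$, so that $z$ is not blocked and $t$ is not a hub.
Let $F$ be a fault set of degree at most $f$ with $z,t\notin F$.
Among the exits $(x,h)\in X(t)\times Y$ to $t$, we discard
\begin{itemize}[topsep=4pt, itemsep=0pt]
\item fewer than $m^2/128$ for which $z$ does not cross the cut of $h$,
\item at most $fm$ for which $\{x,t\}$ is dead, and
\item at most $fm$ for which $x\notin F$ and $\{x,h\}$ is dead.
\end{itemize}
By~\eqref{eq:m}, we have $m^2/128+2fm\leq m^2/64$, so some exit $(x,h)$ remains.
For this exit, $\{x,t\}$ is alive.
Hence $x\notin F$, so $\{x,h\}$ is alive as well, and $h\notin F$.
Lemma~\ref{lem:crossing} gives a temporal path $(z,y,x_0,h)$ in $\cross-F$ with $x_0\in A(h)$.
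Since $x\notin A(h)$, we have $x_0<_h x$.
Together with $h<_x t$, this shows that
$(z,y,x_0,h,x,t)$
is a temporal walk of length $5$ in $E^*-F$.
\end{proof}

\section{Robust extended stars}
\label{sec:stars}

It remains to treat the case of many blocked sources.
We make them the centers of a second family of stars.
In an extended star of~\cite{Bal26}, each vertex is attached by one extra edge that is best possible for the center.
With $m$ centers, we instead let the centers elect $\bigO(m)$ extra edges per vertex, which they all share.

\begin{definition}
\label{def:ext}
\leavevmode
\begin{enumerate}[label=(\alph*), topsep=2pt]
\item For each $t\in T\setminus Y$, consider the election with voters $Y$ and candidates $S$, in which a hub $h$ prefers sources that are later in $<_h$ and approves $x$ if $h<_x t$.
Let $K(t)$ be the set given by Lemma~\ref{lem:large} with $\alpha=\eps$ and $\ell=m$.
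The \emph{robust extended star} $\ext(Y)$ consists of all edges incident to $Y$ and all edges $\{x,t\}$ with $x\in K(t)$.
\item For a set $Z$ of $m$ sources, $\ext(Z)$ is the set obtained by the same construction after time reversal, with $Z$ in place of $Y$.
\end{enumerate}
\end{definition}

Since $|K(t)|\leq cm$, each of these two sets has at most $(c+1)ma=\bigO(fa)$ edges.

\begin{lemma}
\label{lem:ext}
Let $s\in S$ and $t\in T$.
\begin{enumerate}[label=(\alph*), topsep=2pt]
\item If $h<_s t$ for at least $\eps m$ hubs $h\in Y$, then $\ext(Y)$ protects $(s,t)$.
\item If $s<_t z$ for at least $\eps m$ sources $z\in Z$, then $\ext(Z)$ protects $(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(a), we may assume that $\{s,t\}\notin\ext(Y)$, so that $t\notin Y$ and $s\notin K(t)$.
At least $\eps m$ hubs approve $s$ in the election for $t$.
By Lemma~\ref{lem:large}, there are at least $\eps m^2/2$ pairs $(h,x)\in Y\times K(t)$ with $s<_h x$ and $h<_x t$.
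Each of them gives a temporal path $(s,h,x,t)$ in $\ext(Y)$.

Let $F$ be a fault set of degree at most $f$ with $s,t\notin F$.
The edge $\{s,h\}$ is dead for at most $f\cdot cm$ of these pairs, and the edge $\{x,t\}$ is dead for at most $fm$ of them.
In all other pairs we have $h\notin F$, so $\{h,x\}$ is dead for at most $fm$ of those.
By~\eqref{eq:m}, we have $(c+2)fm<\eps m^2/2$, and hence one of the paths survives.

This argument uses only that $Y$ is a set of $m$ targets.
Part~(b) therefore follows by time reversal.
\end{proof}

Next we show that a pair missed by both robust extended stars would have helped the blocked sources to cross more cuts.
This is our counterpart of the crossing-or-covering lemma of~\cite{Bal26}.

\begin{lemma}
\label{lem:many}
If at least $m$ sources are blocked, then there is a set $S'\subseteq S$ with $|S'|\geq a/256$ such that some set of $\bigO(fa)$ edges protects $(S',T)$.
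\end{lemma}

\begin{proof}
Let $Z$ be a set of $m$ blocked sources, and let $M$ be the set of pairs $(z,h)\in Z\times Y$ such that $z$ does not cross the cut of $h$.
Then $|M|\geq m^2/128$.
Define
\[
M(x):=\{(z,h)\in M: x\in A(h)\}\quad\text{for } x\in S,
\qquad
S':=\{x\in S: |M(x)|\geq |M|/256\}.
\]
By~\eqref{eq:cut}, we have $\sum_{x\in S}|M(x)|\geq a|M|/128$.
The sources outside $S'$ contribute at most $a|M|/256$ to this sum, and each source in $S'$ contributes at most $|M|$.
Hence $|S'|\geq a/256$.
Moreover,
\begin{equation}
\label{eq:Mx}
|M(x)|\geq 2^{-15}m^2=4\delta m^2\qquad\text{for every } x\in S'.
\end{equation}

Call a target \emph{popular} if it lies in $Q(z)$ for at least $\delta m$ sources $z\in Z$.
Since $|Q(z)|\leq q/\delta$ for each $z$, at most $q/\delta^2$ targets are popular.
Let $E^*$ consist of $\cross$, $\ext(Y)$, $\ext(Z)$, and all edges incident to popular targets.
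Then $|E^*|=\bigO(fa)$.

Let $x\in S'$ and $y\in T$ with $\{x,y\}\notin E^*$.
Then $x\notin Z$, $y\notin Y$, $x\notin R(y)$, and $y$ is not popular.
Call a pair $(z,h)\in M(x)$ \emph{bad} if $z<_y x$ and $y<_x h$.
For a bad pair, $x$ is a relay from $y$ to $h$, so $x$ serves $h$ in the scan of $y$.
We count the bad pairs in three groups.
\begin{enumerate}[label=(\roman*), topsep=4pt]
\item \emph{The hub $h$ was unsaturated when the scan of $y$ examined $x$.}
As $x$ was not selected, Observation~\ref{obs:scan} leaves fewer than $\delta m$ choices for $h$.
\item \emph{The target $y$ lies in $Q(z)$.}
As $y$ is not popular, there are fewer than $\delta m$ choices for $z$.
\item \emph{Neither of the above holds.}
Then the scan of $y$ selected $q$ relays from $y$ to $h$ before it examined~$x$.
Each such relay $x'$ satisfies $z<_y x<_y x'$, so $y$ serves $h$ in the scan of $z$.
That scan does not select $y$, and it never saturates $h$ because $(z,h)\in M$.
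By Observation~\ref{obs:scan}, there are fewer than $\delta m$ choices of $h$ for each $z$.
\end{enumerate}
Each group thus contains fewer than $\delta m^2$ pairs.
By~\eqref{eq:Mx}, more than $\delta m^2=2\eps m^2$ pairs $(z,h)\in M(x)$ are not bad.
Since $x\neq z$ and $y\neq h$, each of them satisfies $x<_y z$ or $h<_x y$, and one of these two conditions holds for at least $\eps m^2$ pairs.
Therefore, at least $\eps m$ sources $z\in Z$ satisfy $x<_y z$, or at least $\eps m$ hubs $h$ satisfy $h<_x y$.
In both cases, $E^*$ protects $(x,y)$ by Lemma~\ref{lem:ext}.
\end{proof}

Lemmas~\ref{lem:few} and~\ref{lem:many} together give the statement on which we recurse.

\begin{lemma}
\label{lem:final}
There is an absolute constant $C_0$ with the following property.
If $|S|\geq|T|\geq m$, then there is a set $S'\subseteq S$ with $|S'|\geq|S|/256$ such that some set of at most $C_0f|S|$ edges protects $(S',T)$.
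\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
Let $C_1:=\max(256C_0,2^{60})$.
We show by induction on $|S|+|T|$ that $C_1f(|S|+|T|)$ edges suffice for every temporal bi-clique.
By time reversal, we may assume that $|S|\geq|T|$.
If $|T|<m$, then we take all edges, of which there are at most $m|S|\leq C_1f|S|$.

Otherwise, Lemma~\ref{lem:final} gives a non-empty set $S'$ such that $(S',T)$ is protected by at most $C_0f|S|\leq C_1f|S'|$ edges.
By induction, $C_1f(|S|-|S'|+|T|)$ further edges protect $(S\setminus S',T)$ in the sub-bi-clique induced by these two sets, and hence in the whole bi-clique.
The union protects $(S,T)$ and has the claimed size.
\end{proof}

By Lemma~\ref{lem:reduction}, this also completes the proof of Theorem~\ref{thm:main}.

\section{Vertex faults, disjoint paths, blackouts, and delays}
\label{sec:consequences}

We now specialize Theorem~\ref{thm:main}, starting with the answer to Question~\ref{q:main} for vertex faults.

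\begin{corollary}
\label{cor:vertex}
Let $1\leq f\leq n-2$.
In every temporal clique on $n$ vertices, the smallest set of edges that remains temporally connected after the deletion of any set of at most $f$ vertices has size $\Theta(fn)$.
\end{corollary}

\begin{proof}
A set of at most $f$ vertices is a fault set of degree at most $f$ that contains no edge, so Theorem~\ref{thm:main} gives the upper bound.
Conversely, if a vertex has at most $f$ neighbors in an edge set, then deleting them isolates it from the remaining vertices, of which there is at least one.
So every vertex needs degree at least $f+1$.
\end{proof}

Without Menger's theorem, tolerance of vertex faults does not by itself give a comparable number of disjoint paths.
Here it does, because our paths are short.

\begin{corollary}
\label{cor:disjoint}
For every $k\geq 1$, every temporal clique has a set $H$ of $\bigO(kn)$ edges such that, for all distinct $u,v$ with $\{u,v\}\notin H$, there are $k$ internally vertex-disjoint temporal $u$-$v$-paths of length at most $5$ in $H$.
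\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $f=4k$.
Choose the paths one at a time, each time letting $F$ consist of the inner vertices of the earlier paths.
Every path has between one and four inner vertices, so $|F|\leq f$ throughout and the paths are distinct.
\end{proof}

Finally, bounded-degree faults model two kinds of disruption that are specific to temporal graphs.

\begin{corollary}
\label{cor:blackouts}
Let $G$ be a temporal clique on $n$ vertices, and let $b,\Delta,f\geq 1$.
\begin{enumerate}[label=(\roman*), topsep=4pt]
\item Suppose that no label occurs more than $\Delta$ times at any vertex.
Then there is a set $H$ of $\bigO(b\Delta n)$ edges such that, after any $b$ blackouts, every pair whose own edge survives is joined in both directions by surviving temporal paths of length at most $5$ in $H$.
\item There is a set $H$ of $\bigO(fn)$ edges that remains a spanner of stretch $5$ when the labels of any subgraph of maximum degree $f$ are changed arbitrarily.
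\end{enumerate}
\end{corollary}

\begin{proof}
In~(i), the failed edges form a fault set of degree at most $b\Delta$.
In~(ii), a pair that is adjacent in $H$ is connected by its edge, whatever the new label is.
For any other pair, let $F$ be the set of relabeled edges.
Theorem~\ref{thm:main} then gives a path whose labels are unchanged.
\end{proof}

\section{A single edge fault}
\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}.
As in the lower bound of Axiotis and Fotakis~\cite{AF16}, the dense part consists of edge-disjoint Hamiltonian paths that are active in disjoint periods of time.
The additional task is to label all remaining edges of the clique without creating a shortcut.
For this, we order half of the edges between the terminals as in the shifted matching graph of~\cite{ABF24}, and interleave the other half with the periods.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
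Let $N:=\lfloor n/5\rfloor$.
The vertex set consists of a \emph{core} of $2N$ vertices, vertices $s_i$, $w_i$, $t_i$ for $1\leq i\leq N$, and at most four spare vertices.
By Walecki's construction~\cite{Als08}, the complete graph on the core decomposes into $N$ Hamiltonian paths.
Let $P_i$ be the path that starts at $s_i$, follows the $i$-th Hamiltonian path, and ends with $w_i$ and then $t_i$.
The paths $P_1,\dots,P_N$ are edge-disjoint.
We assign the labels $1,2,3,\dots$ to the edges in four phases, in arbitrary order where none is specified.
\begin{enumerate}[topsep=4pt, itemsep=2pt]
\item The edges that lie on none of the paths $P_i$ and are incident to none of $s_1,\dots,s_N$.
\item The edges $\{s_j,t_i\}$ with $j>i$, in non-decreasing order of $j-i$.
\item Rounds $r=1,\dots,N$. Round $r$ lists the edges of $P_r$ from $s_r$ to $t_r$, followed by the edges $\{s_r,t_N\},\{s_r,t_{N-1}\},\dots,\{s_r,t_{r+1}\}$ in this order.
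\item All remaining edges. These include $e_i:=\{s_i,t_i\}$ for each $i$.
\end{enumerate}

Fix $k\in\{1,\dots,N\}$.
The graph $G-\{e_k\}$ is temporally connected.
Indeed, $s_k$ reaches $t_k$ along~$P_k$.
The vertex $t_k$ reaches $s_k$ through any core vertex, because its edges to the core belong to phase~1 and all edges at $s_k$ come later.
All other pairs are adjacent.

We claim that $P_k$ is the only temporal $s_k$-$t_k$-path in $G-\{e_k\}$.
To see this, we first show that the vertices reachable from $s_k$ before round $r\leq k$ all lie in
\[
U_r:=\{s_j: j<r \text{ or } j\geq k\}\cup\{t_i: i<k\}\cup\{w_i: i<r\}.
\]
A temporal path from $s_k$ uses no edge of phase~1.
Along a temporal path in phase~2, the difference $j-i$ increases strictly.
So the indices of the visited vertices $s_j$ increase, and those of the visited vertices $t_i$ decrease.
The first step from $s_k$ leads to some $t_i$ with $i<k$, which proves the statement for $r=1$.

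Suppose that it holds for some $r<k$.
The only vertex of $P_r$ in $U_r$ is its last vertex $t_r$, so the edges of $P_r$ can make only $w_r$ newly reachable.
Next come the edges $\{s_r,t_j\}$ with $j\geq k$, neither of whose endpoints has been reached.
The remaining edges of the round join $s_r$ to vertices of $U_r$.
Hence the round adds at most $w_r$ and $s_r$, and the statement holds for $r+1$.

Now consider a temporal $s_k$-$t_k$-path in $G-\{e_k\}$.
In this graph, the latest edge at $t_k$ is the last edge of $P_k$.
Since $t_k\notin U_k$, the path must therefore end with a subpath of $P_k$ that starts in $U_k$.
The only vertex of $P_k$ in $U_k$ is $s_k$, which proves the claim.

It follows that any set $H$ as in the theorem contains all of $P_1,\dots,P_N$.
Thus $|H|\geq N(2N+2)=(2/25-o(1))n^2$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We have shown that tolerating $f$ vertex faults in a temporal clique costs $\Theta(fn)$ edges, as it does in a static clique.
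Edge faults of degree $f$ cost the same if the endpoints of failed spanner edges are exempt.
Otherwise, a single edge fault costs $\Theta(n^2)$ edges in the worst case.

The upper bound is constructive.
We use Lemma~\ref{lem:committee} only for two constant values of $r$, so a suitable committee can be found by exhaustive search in polynomial time.
Lemma~\ref{lem:large} repeats this search at most $m\leq n$ times, and all other steps are scans or counting.
Each application of Lemma~\ref{lem:final} removes a constant fraction of the remaining vertices, so there are $\bigO(\log n)$ applications.

\begin{observation}
The set $H$ in Theorem~\ref{thm:main} can be computed in deterministic polynomial time.
\end{observation}

Both the degree of this polynomial and the constant in Theorem~\ref{thm:main} are very large, and we have not tried to reduce them.
The lower bound of $(f+1)n/2$ leaves a wide gap.

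\begin{question}
What is the smallest constant $C$ such that, for all $f\geq 1$, every temporal clique has a set of at most $C(f+1)n$ edges that tolerates $f$ vertex faults?
\end{question}

Paths of length greater than $3$ arise only in Lemma~\ref{lem:few}.
Since stretch $2$ requires $\Omega(n^2)$ edges even without faults~\cite{BDG22}, the best stretch one can hope for is $3$.

\begin{question}
Does Theorem~\ref{thm:main} hold with paths of length at most $3$?
\end{question}

\begin{thebibliography}{CJMW19}

\bibitem[ABF+24]{ABF24}
S.~Angrick, B.~Bals, T.~Friedrich, H.~Gawendowicz, N.~Hastrich, N.~Klodt, P.~Lenzner, J.~Schmidt, G.~Skretas, and A.~Wells.
How to reduce temporal cliques to find sparse spanners.
In \emph{ESA}, 2024.

\bibitem[AF16]{AF16}
K.~Axiotis and D.~Fotakis.
On the size and the approximability of minimum temporally connected subgraphs.
In \emph{ICALP}, 2016.

\bibitem[Als08]{Als08}
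B.~Alspach.
The wonderful Walecki construction.
\emph{Bulletin of the Institute of Combinatorics and its Applications}, 52, 2008.

\bibitem[Bal26]{Bal26}
J.~Baligács.
Temporal cliques admit linear spanners.
arXiv:2606.05156, 2026.

\bibitem[BBB+26]{BBB26}
J.~Baligács, D.~Bilò, V.~Blažej, M.~Dumas, and A.~Zych-Pawlewicz.
Almost linear 3-spanners of temporal cliques.
arXiv:2609.02851, 2026.

\bibitem[BDG+22]{BDG22}
D.~Bilò, G.~D'Angelo, L.~Gualà, S.~Leucci, and M.~Rossi.
Sparse temporal spanners with low stretch.
In \emph{ESA}, 2022.

\bibitem[BDG+24]{BDG24}
D.~Bilò, G.~D'Angelo, L.~Gualà, S.~Leucci, and M.~Rossi.
Blackout-tolerant temporal spanners.
\emph{Journal of Computer and System Sciences}, 141:103495, 2024.

\bibitem[BHP24]{BHP24}
G.~Bodwin, B.~Haeupler, and M.~Parter.
Fault-tolerant spanners against bounded-degree edge failures: Linearly more faults, almost for free.
In \emph{SODA}, 2024.

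\bibitem[CCC25]{CCC25}
D.~Carnevale, A.~Casteigts, and T.~Corsini.
Dismountability in temporal cliques revisited.
In \emph{SAND}, 2025.

\bibitem[CJMW19]{CJMW19}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
In \emph{EC}, 2019.

\bibitem[CLR+24]{CLR24}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang.
Six candidates suffice to win a voter majority.
arXiv:2411.03390, 2024.

\bibitem[CPS21]{CPS21}
A.~Casteigts, J.~G. Peters, and J.~Schoeters.
Temporal cliques admit sparse spanners.
\emph{Journal of Computer and System Sciences}, 121, 2021.

\bibitem[DK11]{DK11}
M.~Dinitz and R.~Krauthgamer.
Fault-tolerant spanners: Better and simpler.
In \emph{PODC}, 2011.

\bibitem[JMW20]{JMW20}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{STOC}, 2020.

\bibitem[KKK02]{KKK02}
D.~Kempe, J.~Kleinberg, and A.~Kumar.
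Connectivity and inference problems for temporal networks.
\emph{Journal of Computer and System Sciences}, 64(4), 2002.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7, 1992.

\bibitem[NSL25]{NSL25}
T.~Nguyen, H.~Song, and Y.-S. Lin.
A few good choices.
arXiv:2506.22133, 2025.

\bibitem[PT24]{PT24}
M.~Parter and E.~Tzalik.
Connectivity certificate against bounded-degree faults: Simpler, better and supporting vertex faults.
arXiv:2411.11054, 2024.

\end{thebibliography}

\end{document}
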